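# The monodromy of multitangent hyperplanes

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper determines the Galois group of the multitangent hyperplanes of a general complete intersection. Let $X\subset\mathbf P^n$ be a general complex complete intersection of positive dimension and of multidegree $(d_1,\dots,d_c)$, with $2\le d_1\le\dots\le d_c$. Let $V_\delta(X)$ be the set of hyperplanes tangent to $X$ at $\delta$ distinct points or more; its expected dimension is $n-\delta$. The elements of $V_n(X)$ are the *multitangent hyperplanes*: bitangents of a plane curve, tritangent planes of a surface or a curve in $\mathbf P^3$, and so on. When $X$ varies they are permuted by a monodromy group, which is also the Galois group of the problem [H1].

We call $X$ *exceptional* if it is a quadric, an intersection of two quadrics, a cubic hypersurface of dimension $\le3$, or a canonical curve (of multidegree $(4)$, $(2,3)$ or $(2,2,2)$).

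**Theorem.–** *Assume that $X$ is not exceptional.*

a) *The set $V_n(X)$ is finite and non-empty, and its monodromy group is the full symmetric group.*

b) *For $1\le\delta<n$, the set $V_\delta(X)$ is irreducible of dimension $n-\delta$.*

The list of exceptions to a) is exact. Quadrics, plane cubics and odd-dimensional intersections of two quadrics have no multitangent hyperplanes. The remaining groups are $\mathrm{Sp}_{2g}(\mathbf F_2)$ for canonical curves of genus $g$, $W(E_6)$ for cubic surfaces, $\mathrm O^-_{10}(\mathbf F_2)$ for cubic threefolds, and $W(D_{n+1})$ for even-dimensional intersections of two quadrics.

For plane curves, a) is due to Harris [H1], and for quartic surfaces to Zhan [Z]. Transitivity for K3 surfaces of low genus was proved by Ciliberto and Dedieu [C-D]. The existence of $n$-nodal hyperplane sections of a general hypersurface is treated by Dimca and Ilardi [D-I]. The closest result in arbitrary dimension concerns another problem, that of linear subspaces of $X$. There Hashimoto and Kadets [H-K] obtain, with explicit exceptions, the alternating or the symmetric group, using the classification of finite simple groups.

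The usual method is to prove multiple transitivity, which requires a study of the relative positions of several solutions. We will only look at one solution. Consider plane curves of degree $\ge5$. Those which touch a given line at two given points form a linear system $M$. Along $M$, the covering defined by the bitangents ramifies in two ways: a point of contact becomes a flex, or it becomes a singular point of the curve. The first accident gives a transposition. When both occur at the same point, exactly three bitangents come together; hence an intermediate covering which is unramified for the first accident is unramified for the second. Such a covering is étale along a line of $M$, and a connectedness theorem forces it to be trivial.

To carry this out in general we need three facts:

1) The multitangent hyperplanes, with their points of contact, are parameterized by a vector bundle over an irreducible variety.

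2) In a general fibre of this bundle, the locus where a given contact degenerates is irreducible, and its general member has one cusp, $n-1$ nodes and no other singularity.

3) The local monodromy around this locus is a single transposition.

They are proved in §1, §2 and §3 respectively, and the Theorem is deduced in (3.6). The exceptional cases are described in §4. As in [G-L], the connectedness theorem serves to force ramification in a covering of projective space.

## 1. The incidence variety

(1.1) Let $S$ be the vector space of systems $F=(F_1,\dots,F_c)$ of forms of degrees $d_1,\dots,d_c$ in $x_0,\dots,x_n$. We regard $F$ as a map to $\mathbf C^c$, and write $\lambda\cdot F=\sum\lambda_jF_j$. A hyperplane $H$ is tangent to $X=\{F=0\}$ at $p\in H$ if there is a vector $\lambda\ne0$, the *multiplier*, with
$$F(p)=0,\qquad \lambda\cdot dF(p)_{|H}=0 .$$
Multipliers are taken up to a scalar; intrinsically they are lines in the fibre of $\bigoplus\mathcal O(-d_j)$ at $p$. When $X$ is smooth the multiplier is unique.

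For $1\le\delta\le n$, let $J_\delta$ be the variety of data $(F,H,p_1,\dots,p_\delta,\lambda_1,\dots,\lambda_\delta)$, where the points $p_i\in H$ are linearly independent and each $(p_i,\lambda_i)$ satisfies the above equations. The data other than $F$ vary in a smooth irreducible variety of dimension $n+\delta(n+c-2)$.

Choose coordinates so that $H=\{x_0=0\}$ and $p_i$ is the $i$-th coordinate point. Let $b_{ik}\in\mathbf C^c$ be the vector whose $j$-th component is the coefficient of $x_i^{d_j-1}x_k$ in $F_j$. The conditions on $F$ are the $\delta(n+c-1)$ linear equations
$$b_{ii}=0,\qquad \lambda_i\cdot b_{ik}=0\qquad(1\le i\le\delta,\ 1\le k\le n,\ k\ne i).$$
Thus every component of $J_\delta$ has dimension $\ge\dim S+n-\delta$.

The only coincidences among these coefficients are that $b_{ik}$ and $b_{ki}$ have the same $j$-th component when $d_j=2$. Call a multiplier *quadratic* if it is supported on these indices. The equations are then independent unless two of the multipliers are equal and quadratic. Let $I_\delta\subset J_\delta$ be the open subset where this does not happen. If non-empty, it is a vector bundle over a smooth irreducible variety, and has dimension $\dim S+n-\delta$.

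(1.2) We restrict $F$ to $H$ and work near $p_i$ in the chart $x_i=1$, with coordinates $(x_k)_{k\ne 0,i}$. Let $B_i:\mathbf C^{n-1}\to\lambda_i^\perp$ be the differential of $F$ at $p_i$; its columns are the $b_{ik}$. Let $h_i$ be the Hessian matrix of $\lambda_i\cdot F$ at $p_i$. We also put $a_i=\lambda_i\cdot\partial_0F(p_i)$, where $\partial_0=\partial/\partial x_0$. If $X$ is smooth, $a_i\neq0$.

A tangent vector to $J_\delta$ consists of a variation $G\in S$ of $F$, a linear form $\ell$ on $H$ (corresponding to the hyperplanes $x_0=t\ell$), and variations $\dot p_i\in\mathbf C^{n-1}$, $\dot\lambda_i\in\mathbf C^c/\mathbf C\lambda_i$. With $\widetilde G=(G+\ell\,\partial_0F)_{|H}$, they satisfy
$$\widetilde G(p_i)+B_i\dot p_i=0,\qquad \lambda_i\cdot d\widetilde G(p_i)+h_i\dot p_i+\dot\lambda_i\cdot B_i=0 .\tag{1.2 a}$$
The first equation implies
$$\lambda_i\cdot G(p_i)+a_i\,\ell(p_i)=0 ,\tag{1.2 b}$$
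a relation which does not require the $p_i$ to be independent.

Consider the symmetric linear system
$$B_i\xi=0,\qquad h_i\xi+\nu\cdot B_i=0\qquad(\xi\in\mathbf C^{n-1},\ \nu\in\mathbf C^c/\mathbf C\lambda_i),\tag{1.2 c}$$
and let $D_i$ be its determinant. Its matrix is the Hessian of the Lagrange function $(\lambda_i+\nu)\cdot F$, with $\nu$ in a complement of $\mathbf C\lambda_i$. When $B_i$ has rank $c-1$, the section $Y=X\cap H$ has a hypersurface singularity at $p_i$, and the Lagrange function is equivalent to its equation plus a non-degenerate quadratic form in extra variables. Hence $D_i\ne0$ if and only if $p_i$ is a node of $Y$.

Throughout, *node* and *cusp* mean singularities of type $A_1$ and $A_2$. When $X$ is a curve, these are points of multiplicity $2$ and $3$ of $Y$.

**Proposition 1.3.–** *Let $F\in S$ be general.*

a) *The points of contact of any hyperplane with $X$ are linearly independent.*

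b) *Every component of the fibre of $J_\delta$ over $F$ has dimension $n-\delta$. Unless the multidegree is $(2,2)$, the fibre of $I_\delta$ is dense in that of $J_\delta$.*

*Proof*: Suppose a) fails. Then, for some $r\ge3$, the variety of data $(F,H,p_i,\lambda_i)$ for which $p_1,\dots,p_r$ form a minimal dependent set of points of contact dominates $S$. By generic smoothness we can find such data, with $X$ smooth, for which (1.2 b) can be solved in $\ell$ for every $G\in S$. If $\sum t_ip_i=0$ is the linear relation, we get
$$\sum_i t_i\,a_i^{-1}\lambda_i\cdot G(p_i)=0\quad\text{for all }G\in S .$$
But some quadric contains $p_2,\dots,p_r$ and not $p_1$: take a hyperplane through $p_2$ and one through $p_3,\dots,p_r$, both missing $p_1$. This contradiction proves a).

By (1.2 b) with $G=0$, the hyperplane $H$ moves in a family of dimension $\le n-\delta$ along the fibre of $J_\delta$. By a) it determines the $p_i$ and $\lambda_i$ up to finitely many choices. Together with (1.1) this gives the first assertion of b).

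Let $m$ be the number of $d_j$ equal to $2$. We stratify $J_\delta\smallsetminus I_\delta$ according to the groups of equal quadratic multipliers. A group with $r\ge2$ elements removes $r(c-1)-(m-1)$ parameters and $\binom r2$ equations. It therefore changes the dimension by
$$\tbinom r2+(m-1)-r(c-1) .$$
If $\lambda$ is the common multiplier, the differential of the quadric $\lambda\cdot F$ is proportional to $x_0$ at $r$ independent points, so this quadric has corank $\ge r-1$. This condition has codimension $\binom r2$ in the space of quadrics. If the stratum dominates $S$, we must therefore have $\binom r2\le m-1$. The change in dimension is then negative, unless $r=m=c=2$. Thus, except in multidegree $(2,2)$, the general fibre of $J_\delta\smallsetminus I_\delta$ has dimension $<n-\delta$. ∎

In particular $V_\delta(X)$ is the image of the fibre of $J_\delta$, under a map with finite fibres.

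## 2. Hyperplane sections with a cusp

For plane curves, a) of the Theorem is in [H1] and b) is obvious. In §2 and §3 we therefore assume that $n\ge3$ and that $X$ is not exceptional. We put $d=d_c$. There are three cases:

*Case 1*: $d\ge4$, or $d=3$ and at least two of the $d_j$ equal $3$.

*Case 2*: the multidegree is $(2,\dots,2,3)$, with $n\ge5$, or $n=4$ and $c\ge2$.

*Case 3*: the multidegree is $(2,\dots,2)$, with $c\ge3$ and $n\ge5$.

(2.1) We take $\delta=n$, fix $H,p_1,\dots,p_n$ as in (1.1), and choose *general* multipliers $\lambda_1,\dots,\lambda_n$. Let $M\subset S$ be the corresponding fibre of $I_n$, and $\Gamma_i\subset M$ the locus $D_i=0$. We denote by $\varepsilon$ the last basis vector of $\mathbf C^c$. The product of a vector $u\in\mathbf C^c$ and a monomial of degree $d$ is an element of $S$, provided $u$ is supported on the indices $j$ with $d_j=d$.

Write $B=B_1$ and $h=h_1$. As $F$ runs through $M$, the pair $(B,h)$ takes exactly the following values:

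– in Case 1, $B$ has arbitrary columns in $\lambda_1^\perp$ and $h$ is an arbitrary symmetric matrix;

– in Case 2 the same holds, except that $h_{kk}=\rho_k\cdot b_{1k}$ for some fixed vectors $\rho_k$;

– in Case 3, the column $b_{1k}$ is arbitrary in $\lambda_1^\perp\cap\lambda_k^\perp$, and $h$ is an arbitrary symmetric matrix with zero diagonal.

Indeed, when $d\ge3$ we can prescribe $b_{1k}\in\lambda_1^\perp$ and solve $\lambda_k\cdot b_{k1}=0$ for the last component of $b_{k1}$. In Case 2 this component determines $h_{kk}$. The remaining entries of $h$ can be changed one at a time, without changing $B$, by adding the following elements of $M$ (with $k,l\ge2$):

– $\varepsilon\,x_1^{d-2}x_kx_l$, if $d\ge4$, or if $d=3$ and $k\ne l$;

– $u\,x_1x_k^2$ with $u\in\lambda_k^\perp$, if $d=3$ in Case 1;

– $u\,x_kx_l$ with $k\neq l$ and $u\in\lambda_k^\perp\cap\lambda_l^\perp$, in Case 3.

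For $(\xi,\nu)\neq0$, let $M(\xi,\nu)$ be the subspace of those $F\in M$ for which $(\xi,\nu)$ solves (1.2 c) at $p_1$.

**Lemma 2.2.–** *The locus $\Gamma_1$ is an irreducible hypersurface of $M$. A general point of $\Gamma_1$ is obtained by choosing a general pair $(\xi,\nu)$, then a general element of $M(\xi,\nu)$. At such a point the solutions of* (1.2 c) *are the multiples of $(\xi,\nu)$.*

*Proof*: Let $P_s$ be the set of pairs $(\xi,\nu)$, up to a scalar, such that $\xi$ has exactly $s$ non-zero coordinates. It has dimension $s+c-2$. The space $M(\xi,\nu)$ is defined by $n+c-2$ equations. If they have rank $\ge n+c-2-e$ on $P_s$, the spaces $M(\xi,\nu)$ with $(\xi,\nu)\in P_s$ sweep out a subset of codimension $\ge n-s-e$ in $M$.

Suppose $s\ge1$. The map $B\mapsto B\xi$ is onto $\lambda_1^\perp$, except in Case 3 with $s=1$, where its image is a hyperplane. In Case 1 the map $h\mapsto h\xi$ is surjective. On matrices with zero diagonal, its image is the orthogonal of the space of vectors $y$ such that $y_k\xi_l+y_l\xi_k=0$ for all $k\ne l$. This space is zero for $s\ge3$, and is a line for $s=1,2$.

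Thus $e=0$ in Case 1, and whenever $s\ge3$. In particular the spaces $M(\xi,\nu)$ form a vector bundle over $P_{n-1}$, whose total space has dimension $\dim M-1$. We claim that the other strata contribute in codimension $\ge2$. This is clear when $e=0$. In Case 3 we have $s+e\le3$ for $s=1,2$, and $n\ge5$. In Case 2 we have $e\le1$, which is enough unless $n=4$ and $s=2$.

In that situation, let $\xi_k,\xi_l$ be the non-zero coordinates. The equation $B\xi=0$ means $\xi_kb_{1k}=-\xi_lb_{1l}$; call this vector $b$. After eliminating the off-diagonal entries of $h$, the remaining equation is
$$(\xi_k\rho_k+\xi_l\rho_l+2\nu)\cdot b=0 .$$
The rank therefore drops only for one value of $\nu$ for each $\xi$, that is, on a subset of dimension $1$ of $P_2$. There it equals $c+1$, which gives codimension $\ge c\ge2$.

Finally, for $s=0$ the equation $\nu\cdot B=0$ imposes $n-1$ conditions, giving codimension $\ge n-c+1\ge2$. The only exception is for finitely many $\nu$ in Case 3, which impose $n-2\ge3$ conditions. This proves the claim.

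It follows that $\Gamma_1\ne M$. Since $\Gamma_1$ is defined by a homogeneous polynomial of positive degree, it has pure codimension $1$. It is therefore the closure of the image of the vector bundle over $P_{n-1}$, and this bundle maps to it with finite general fibre. ∎

(2.3) Let $F$ be general in $\Gamma_1$, and $(\xi,\nu)$ as in the Lemma. For $G\in M$, let $G^{(r)}$ be the term of degree $r$ in the expansion of $G_{|H}$ at $p_1$, and put
$$\psi(G)=\lambda_1\cdot G^{(2)}(\xi)+\nu\cdot G^{(1)}(\xi),\qquad \tau(G)=\lambda_1\cdot G^{(3)}(\xi)+\nu\cdot G^{(2)}(\xi).$$
Differentiating (1.2 c) along $\Gamma_1$ and pairing with $(\xi,\nu)$ shows that $\psi$ vanishes on $T_F\Gamma_1$. By (2.1) we have $\psi\ne0$, hence $T_F\Gamma_1=\operatorname{Ker}\psi$.

If $n\ge4$, the coefficients of $h_{23}$ and $h_{24}$ in $\psi$ have the non-constant ratio $\xi_3/\xi_4$, so *$\Gamma_1$ is not a hyperplane*.

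The number $\tau(F)$ is the cubic term of the Lagrange function on the kernel of its Hessian. Thus $p_1$ is a cusp of $Y$ if and only if $\tau(F)\ne0$.

**Proposition 2.4.–** *For $F$ general in $\Gamma_1$, the section $Y$ has a cusp at $p_1$, nodes at $p_2,\dots,p_n$, and no other singular point.*

*Proof*: (2.4.1) *The cusp.* It suffices to find $G_0\in M(\xi,\nu)$ with $\tau(G_0)\ne0$. When $d\ge3$ we take
$$G_0=\begin{cases}\varepsilon\,x_1^{d-3}x_2^2x_3&\text{if }d\ge4,\\ \varepsilon\,x_2x_3x_4&\text{if }d=3,\ n\ge4,\\ u\,x_2^2x_3&\text{if }d=n=3 .\end{cases}$$
In the last case the multidegree is $(3,3)$, and $u$ is a generator of $\lambda_2^\perp$. In each case $G_0$ belongs to $M$, vanishes to order $3$ at $p_1$, and is the product of a monomial and a vector not orthogonal to $\lambda_1$. So $G_0\in M(\xi,\nu)$, $\psi(G_0)=0$ and $\tau(G_0)\ne0$.

In Case 3, choose $u_{kl}\in\lambda_k^\perp\cap\lambda_l^\perp$ with $\lambda_1\cdot u_{kl}=1$. Put $y_k=x_k/\xi_k$ and
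$$G_0=u_{23}\,y_2y_3+u_{45}\,y_4y_5-u_{24}\,y_2y_4-u_{35}\,y_3y_5 .$$
For this element $B=0$ and $h\xi=0$, so $G_0\in M(\xi,\nu)$. Moreover $\tau(G_0)=\nu\cdot w$, with $w=u_{23}+u_{45}-u_{24}-u_{35}$. If $c\ge4$ we can vary $u_{23}$ to make $w\ne0$. If $c=3$, the $u_{kl}$ are the vertices of a quadrilateral formed by four general lines in the affine plane $\lambda_1\cdot u=1$. This is not a parallelogram, so again $w\ne0$. As $\nu$ is general, $\tau(G_0)\neq0$.

(2.4.2) *The nodes.* By irreducibility and symmetry, we have to show $\Gamma_1\ne\Gamma_2$. If they were equal, $\psi$ would be proportional to the analogous form $\psi'$ attached to a general pair $(\xi',\nu')$ at $p_2$. For $d\ge4$, the element $\varepsilon\,x_2^{d-2}x_3^2$ of $M$ is killed by $\psi$ and not by $\psi'$. For $d=3$ the same is true of $G_0$.

In Case 3, the polynomials $D_1$ and $D_2$ would be proportional, since they have the same degree and the same irreducible zero set. But with respect to the coefficients of the monomials containing $x_1$, they are homogeneous of degrees $2(c-1)$ and $2$ respectively, and $c\ge3$.

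(2.4.3) *Other singular points.* Suppose that for general $F\in\Gamma_1$ the section $Y$ has another singular point $q=(q_1,\dots,q_n)$, with multiplier $\mu$. By generic smoothness and (1.2 b) with $\ell=0$, we may assume that $\mu\cdot G(q)=0$ for all $G\in T_F\Gamma_1$. Hence there is a scalar $\kappa$ such that
$$\mu\cdot G(q)=\kappa\,\psi(G)\qquad\text{for all }G\in M. \tag{2.4 a}$$

Assume first $\kappa\ne0$ and $d\ge3$. Apply (2.4 a) to the elements $u\,x_1^{d-2}x_kx_l$ with $2\le k<l$. We find that all the $q_i$ are non-zero, and that $\mu\cdot u\ne0$ whenever $\lambda_1\cdot u\neq0$. Then $\mu\cdot G_0(q)\ne0$, whereas $\psi(G_0)=0$, a contradiction.

Assume next $\kappa\neq0$ in Case 3. For distinct $k,l\ge2$, (2.4 a) reads
$$q_kq_l\,\mu\equiv\kappa\,\xi_k\xi_l\,\lambda_1\pmod{\langle\lambda_k,\lambda_l\rangle},\qquad q_1q_k\,\mu\equiv\kappa\,\xi_k\,\nu\pmod{\langle\lambda_1,\lambda_k\rangle}.$$
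The right-hand sides are non-zero in these quotients. So all $q_i$ are non-zero, and $\mu$ lies in none of the planes $\langle\lambda_i,\lambda_k\rangle$. If $c\ge4$, this contradicts
$$\mu\in\langle\lambda_1,\lambda_2,\lambda_3\rangle\cap\langle\lambda_1,\lambda_2,\lambda_4\rangle=\langle\lambda_1,\lambda_2\rangle .$$

If $c=3$, put $v_1=-\nu$ and $v_k=\xi_k\lambda_k$ for $k\geq 2$. The congruences become
$$\det(\mu,q_i\lambda_i,q_k\lambda_k)=\kappa\det(\lambda_1,v_i,v_k)\qquad(1\le i<k\le n).$$
View these vectors as points of $\mathbf P^2$. There is then a projectivity from the pencil of lines through $\mu$ to the pencil of lines through $\lambda_1$, which sends $\mu\lambda_k$ to $\lambda_1\lambda_k$ for $k\ge2$, and $\mu\lambda_1$ to $\lambda_1\nu$. It does not fix the line $\mu\lambda_1$, because $\lambda_2,\dots,\lambda_n$ are not collinear. By Steiner's construction, corresponding lines meet along a smooth conic, which passes through $\lambda_1,\dots,\lambda_n$ and is tangent to $\lambda_1\nu$ at $\lambda_1$. Since $n\geq5$, the $\lambda_i$ determine this conic, hence the line $\lambda_1\nu$. This is impossible, as $\nu$ is general.

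(2.4.4) It remains to exclude $\kappa=0$. The point $q$ has two non-zero coordinates $q_i,q_k$. We first show that $d\le3$ and that $q$ lies on the line $p_ip_k$.

Suppose $d\ge3$. The first $c-1$ components of an element of $M$ are arbitrary forms vanishing at $p_1,\dots,p_n$, because the other equations can be solved using the last component. If the last component of $\mu$ were zero, (2.4 a) would therefore give $\mu=0$. So $\mu\cdot\varepsilon\ne0$. Now the element $\varepsilon\,x_i^{d-2}x_k^2$ excludes $d\ge4$, and $\varepsilon\,x_ix_kx_l$ gives $q_l=0$ for $l\ne i,k$.

In Case 3, (2.4 a) gives $\mu\in\langle\lambda_i,\lambda_k\rangle$. A third non-zero coordinate $q_l$ would also put $\mu$ in $\langle\lambda_i,\lambda_l\rangle$ and $\langle\lambda_k,\lambda_l\rangle$, hence $\mu=0$.

Thus $q$ is on $p_ip_k$. If $d_1=2$, the equation $F_1(q)=0$ kills the coefficient of $x_ix_k$ in $F_1$. If $c=1$, the equation $dF(q)_{|H}=0$ kills the coefficient of $x_ix_kx_l$. In both cases $n\ge4$ and $\Gamma_1$ would be a hyperplane of $M$, contrary to (2.3).

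The only other possibility is that $c\ge2$ and all $d_j$ equal $3$. Then the elements $u\,x_i^2x_k$, for $u\in\lambda_i^\perp$, show that $\mu$ is proportional to $\lambda_i$. By symmetry it is also proportional to $\lambda_k$, which is absurd. ∎

## 3. The monodromy

(3.1) Put $I=I_n$, and let $f:I\to S$ be the projection. Both varieties are smooth and irreducible of the same dimension. By (1.2 a) and (1.2 b), $f$ is étale at every point of $M$ where all the $a_i$ and $D_i$ are non-zero. Such points exist, by Lemma 2.2 and because $M$ contains all multiples of $x_0$. With Proposition 1.3, it follows that $V_n(X)$ is finite and non-empty, and that the monodromy acts transitively on it.

If $f$ is finite of degree $e$ near a point $z$, a general element of $S$ close to $f(z)$ has $e$ preimages close to $z$. We call them the *sheets at $z$*. Since $I$ is smooth, the local monodromy permutes them transitively.

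**Lemma 3.2.–** *Let $F\in M$ be such that $Y$ has a cusp at $p_1$ and nodes at $p_2,\dots,p_n$, with $a_2,\dots,a_n\ne0$. Let $(\xi,\nu)$ be a non-zero solution of* (1.2 c) *at $p_1$, and put*
$$a'=\nu\cdot\partial_0F(p_1)+\lambda_1\cdot d(\partial_0F)(p_1)\,\xi .$$
*Then $f$ has local degree $2$ at $F$ if $a_1\neq0$, and local degree $3$ if $a_1=0$, $a'\ne0$.*

*Proof*: Consider the sections of nearby complete intersections $F'=0$ by the hyperplanes $x_0=\sum\ell_ix_i$. Near $p_i$, for $i\ge2$, they have an equation $Q+\gamma_i=0$. Near $p_1$ they have an equation $Q+w^3+\alpha w+\beta=0$. Here $Q$ denotes a sum of squares in the other variables, and $\alpha,\beta,\gamma_i$ are holomorphic functions of $(F',\ell)$. Locally $I$ is the singular scheme
$$\gamma_2=\dots=\gamma_n=0,\qquad \alpha=-3w^2,\qquad\beta=2w^3 .$$

We compute its fibre over $F$. To first order in $\ell$, the Lagrange function at $p_i$ changes by $(\lambda_i+\nu)\cdot\ell\,\partial_0F$. Up to non-zero constants, the linear parts of $\gamma_i$ and $\beta$ are therefore $a_i\ell_i$ and $a_1\ell_1$. If $a_1=0$, then $\partial\alpha/\partial\ell_1$ is a non-zero multiple of $a'$. The equations $\gamma_i=0$ thus define a smooth curve tangent to the $\ell_1$-axis, with coordinate $t=\ell_1$.

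If $a_1\ne0$, the equation $\beta=2w^3$ gives $t=O(w^3)$, and $\alpha=-3w^2$ reduces to $w^2=0$. If $a_1=0$ and $a'\ne0$, the equation $\alpha=-3w^2$ gives $t=O(w^2)$. Then $\beta=O(w^4)$, and $\beta=2w^3$ reduces to $w^3=0$. ∎

As $H$, the $p_i$ and the $\lambda_i$ vary, $\Gamma_1$ sweeps out an irreducible hypersurface $\Gamma\subset I$. At a general point of $\Gamma$ the map $f$ has local degree $2$. Hence the closure $\Delta$ of $f(\Gamma)$ is a hypersurface of $S$.

**Proposition 3.3.–** *The local monodromy around a general point of $\Delta$ acts on the multitangent hyperplanes as a transposition. It exchanges the hyperplanes given by the two sheets at a general point of $\Gamma$.*

*Proof*: As in the biduality theorem, we recover $H$ from the tangent space of $\Delta$. Let $z=(F,H,p_i,\lambda_i)$ be general in $\Gamma$. The image of $df_z$ is $T_F\Delta$. Let $G$ be an element of this space with $G(p_1)=0$. Then $\ell(p_1)=0$ by (1.2 b). Pairing the equations (1.2 a) at $p_1$ with $(\xi,\nu)$ gives $\lambda_1\cdot dG(p_1)\xi+a_1\ell(\xi)=0$. Using (1.2 b) again, we obtain
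$$a_1^{-1}\,\lambda_1\cdot dG(p_1)\,\xi=\sum_{k\ge2}\xi_k\,a_k^{-1}\,\lambda_k\cdot G(p_k).\tag{3.3 a}$$

Let $y$ be a linear form such that $T_F\Delta$ contains all the elements of $S$ divisible by $y$. For $k\ge2$, apply (3.3 a) to $G=u\,y\,x_k^{d-1}$, with $u=\varepsilon$ if $d\ge3$, and $u\in\lambda_1^\perp\smallsetminus\lambda_k^\perp$ if $d=2$. Since $\xi_k\neq 0$, we get $y(p_k)=0$. Applying it next to $\varepsilon\,y\,x_1^{d-2}x_2$ gives $y(p_1)=0$. Therefore *$y$ is a multiple of $x_0$*.

Let $Z\subset S\times(\mathbf P^n)^*$ be the closure of the image of $I$, and $\widetilde Z$ its normalization. The map $\widetilde Z\to S$ is proper, with general fibre $V_n(X)$. Above the general point $F$ of $\Delta$ it is finite, $\widetilde Z$ is smooth, and at each ramification point the image of the differential is $T_F\Delta$.

Now the condition $(F',H')\in Z$ depends only on $H'$ and on $F'_{|H'}$. So $Z$, and hence $\widetilde Z$, is locally a product, one factor being the space of elements of $S$ vanishing on $H'$. At a point of $\widetilde Z$ above $(F,H')$, the image of the differential contains this space. By what we have just seen, ramification can only occur for $H'=H$.

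The local monodromy therefore moves only hyperplanes close to $H$. By Proposition 2.4, the singular points of a small deformation of $Y$ are close to the $p_i$, and there is at most one near each $p_i$. So the multitangent hyperplanes close to $H$ correspond bijectively to the two sheets at $z$. These are exchanged by the local monodromy. ∎

(3.4) From now on we divide by homotheties, keeping the same notation. Thus $S$ and $M$ are projective spaces, and the $I_\delta$ are projective bundles. Consider a factorization
$$f:I\xrightarrow{\ g\ }T\xrightarrow{\ \pi\ }S ,$$
with $T$ normal and irreducible, and $\pi$ finite. Let $z$ be a point near which $f$ is finite. Then $g$ is finite near $z$, and open there since $T$ is normal. It follows that *$\pi$ is étale at $g(z)$ if and only if all the sheets at $z$ have the same image under $g$*. Indeed, both conditions mean that $\pi$ has local degree $1$ at $g(z)$.

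We will use the following connectedness theorem ([L], Theorem 3.3.3): if $\pi$ is a surjective morphism from an irreducible projective variety to a projective space, the inverse image of every line is connected.

**Proposition 3.5.–** *Suppose that for each $i$, the map $\pi$ is étale at the image of a general point of $\Gamma_i$. Then $\pi$ is an isomorphism.*

*Proof*: Let $U$ be the Zariski open set of points $z\in M$ such that $\pi$ is étale at $g(z)$. By (3.1), its complement is contained in the union of the irreducible hypersurfaces $\Gamma_i$ and the hyperplanes $a_i=0$. By hypothesis $U$ meets each $\Gamma_i$. We show that it also meets the hyperplane $a_1=0$.

Take a general point of $\Gamma_1$. Adding a multiple of $x_0$ does not change $Y$, and in this way we can arrange $a_1=0$. Among the multiples of $x_0$ which preserve this condition, $\varepsilon\,x_0x_k^{d-1}$ changes $a_k$ for $k\geq2$, and $\varepsilon\,x_0x_1^{d-2}x_2$ changes $a'$. So we obtain a point $z\in\Gamma_1$ with $a_1=0$ and $a_2\cdots a_n\,a'\ne0$.

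By Lemma 3.2 there are three sheets at $z$. Group them according to their image under $g$. This partition is preserved by the local monodromy, which is transitive, so it has either three classes or one. But $z$ is a limit of general points of $\Gamma_1$, and at such a point two of the sheets have the same image. So there is only one class, and $z\in U$ by (3.4).

The same argument applies to each $a_i$. Hence $M\smallsetminus U$ has codimension $\ge2$, and $U$ contains a line $L$. The map $f$ sends $L$ isomorphically onto a line of $S$. The curve $g(L)$ is closed in $\pi^{-1}(f(L))$. It is also open, because $\pi$ is étale along it. By the connectedness theorem it equals $\pi^{-1}(f(L))$, so $\pi$ has degree $1$. ∎

(3.6) *Proof of the Theorem.* Call two multitangent hyperplanes equivalent if they are equal, or if the transposition exchanging them belongs to the monodromy group. This is an equivalence relation, invariant under monodromy. Its classes therefore form the general fibre of an intermediate covering $T\to S$ as in (3.4). By Proposition 3.3, the two sheets at a general point of $\Gamma_i$ have the same image in $T$. Proposition 3.5 then shows that there is only one class. The monodromy group contains all transpositions, which proves a).

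Let $\delta<n$, and let $T$ be the normalization of $S$ in the algebraic closure of $\mathbf C(S)$ in $\mathbf C(I_\delta)$. Since $I_\delta$ is smooth, its projection to $S$ factors through $T$. Composing with the map $I\to I_\delta$ which forgets the last $n-\delta$ points of contact, we get a factorization as in (3.4).

Let $z$ be general in $\Gamma_i$. We compute the kernel of the differential of $I_\delta\to S$ at the image of $z$. With $G=0$, (1.2 b) restricts $\ell$ to the $(n-\delta)$-dimensional space of forms vanishing at $p_1,\dots,p_\delta$. If $i>\delta$, each such $\ell$ gives exactly one solution of (1.2 a). If $i\le\delta$, the equations at $p_i$ require $\ell(\xi)=0$, where $(\xi,\nu)$ solves (1.2 c) at $p_i$. This is one more condition, since $\xi_n\ne0$; when it holds, the solutions of (1.2 a) form an affine line. In both cases the kernel has dimension $n-\delta$, so $I_\delta\to S$ is a submersion at this point.

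Consequently $\pi$ has a local section through $g(z)$, and is étale there because $T$ is normal. By Proposition 3.5 we have $T=S$, which means that the general fibre of $I_\delta\to S$ is irreducible. Assertion b) now follows from Proposition 1.3. ∎

## 4. Examples

(4.1) *Two applications.* A general cubic fourfold has $176\,904$ multitangent hyperplanes. This number is due to Kazarian [K], and equals the Euler number of O'Grady's ten-dimensional symplectic manifold [H-L-S]. By the Theorem, their Galois group is $\mathfrak S_{176904}$.

For general K3 surfaces of degree $4$, $6$ and $8$, the multitangent hyperplanes cut out nodal rational curves. Their numbers are $3200$, $25\,650$ and $176\,256$ [V]. The monodromy is again the full symmetric group; the first case is that of [Z].

(4.2) *The classical exceptions.* Quadrics and plane cubics have no multitangent hyperplanes. For a general canonical curve of genus $g=3,4,5$, the multitangent hyperplanes correspond to the odd theta characteristics, and the group is $\mathrm{Sp}_{2g}(\mathbf F_2)$ (see [H1], [H2]). For a cubic surface they are the $45$ tritangent planes, and the group is $W(E_6)$ [H1].

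(4.3) *Cubic threefolds.* A general cubic threefold has $495$ multitangent hyperplanes. This number, and its relation with the odd theta characteristics of the intermediate Jacobian $JX$, are recorded in [H-L-S], Remark 2.8. The group follows from two known results. First, the Fano surface of lines embeds in $JX$ by the Abel–Jacobi map [B1]. Second, the monodromy group of $H^3(X,\mathbf F_2)$ is the full orthogonal group of a quadratic form $q$ refining the intersection form [B2].

**Proposition 4.4.–** *For cubic threefolds, the monodromy group is $\mathrm O^-_{10}(\mathbf F_2)$, acting on the $495$ non-zero isotropic vectors.*

*Proof*: By Proposition 1.3, a multitangent hyperplane $H$ of a general $X$ cuts out a general cubic surface singular at four independent points. In suitable coordinates its equation is
$$(x_1+x_2)\,x_3x_4+x_1x_2\,(x_3+x_4)=0 .$$
Let $L_{ik}$ be the line $p_ip_k$. The planes $x_3+x_4=0$ and $x_1+x_2=0$ give the rational equivalence $2L_{12}\sim2L_{34}$. The planes $x_4=0$ and $x_1=0$ give $L_{12}-L_{34}\sim L_{24}-L_{13}$. So the Abel–Jacobi image $e(H)$ of $L_{12}-L_{34}$ is killed by $2$, and does not depend on the ordering of the nodes. It is non-zero by [B1].

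The image of $e$ is thus a non-empty, monodromy-invariant set of at most $495$ non-zero vectors in $H^3(X,\mathbf F_2)\cong\mathbf F_2^{10}$. The orbits of $\mathrm O(q)$ on non-zero vectors have $527$ and $496$ elements if $q$ has Arf invariant $0$, and $495$ and $528$ elements otherwise. So we are in the second case, and $e$ is a bijection onto the set of non-zero isotropic vectors. These span the space, hence $\mathrm O(q)$ acts faithfully on them. ∎

(4.5) *Intersections of two quadrics.* We write the equations of $X$ as $\sum x_k^2=\sum t_kx_k^2=0$, with $t_0,\dots,t_n$ distinct.

**Proposition 4.6.–** *If $n$ is odd, $X$ has no multitangent hyperplane. If $n=2r$, it has $2^r\binom{2r+1}{r}$ of them, with monodromy group $W(D_{n+1})$.*

*Proof*: Let $H$ be the hyperplane $\sum u_kx_k=0$, and put $Q_t=\sum(t_k-t)x_k^2$. Up to a constant, the discriminant of $Q_{t|H}$ is
$$P(t)=R(t)\prod_k(t_k-t),\qquad\text{where}\quad R(t)=\sum_k\frac{u_k^2}{t_k-t}.$$
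We view $P$ as a non-zero binary form of degree $n$.

A point of contact of $H$ lies in the kernel of some $Q_{t|H}$, and on all the quadrics of the pencil. Hence $t$ is a multiple root of $P$. This kernel has dimension $\le2$. It can have dimension $2$ only if $t$ is one of the $t_j$, and it then contains the vertex of $Q_{t_j}$, which is not on $X$. So a multiple root gives at most two points of contact, and at most one if it is not among the $t_j$.

To get $n$ points we thus need $n=2r$ and, up to a scalar, $P=\prod_{j\in J}(t_j-t)^2$ for some subset $J$ with $r$ elements. Put $y_k=x_k\prod_{l\ne k}(t_l-t_k)^{-1/2}$. Evaluating $P$ at the $t_k$, we see that $H$ is one of the hyperplanes
$$\sum_{k\notin J}\pm\,y_k\prod_{j\in J}(t_j-t_k)=0 .\tag{4.6 a}$$

Conversely, let $H$ be of this form and let $j\in J$. Then $u_j=0$, and $R$ has a simple zero at $t_j$. Let $v$ be the vector with $v_j=0$ and $v_k=u_k/(t_k-t_j)$ for $k\ne j$. It satisfies
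$$\sum u_kv_k=Q_{t_j}(v)=R(t_j)=0,\qquad \sum v_k^2=R'(t_j)\ne0 .$$
The line joining $v$ to the vertex of $Q_{t_j}$ therefore meets $X$ in two points, at which $H$ is tangent. So the multitangent hyperplanes are exactly the $2^r\binom{2r+1}r$ hyperplanes (4.6 a).

The forms $y_k$ are determined by the two equations of $X$ up to order and sign, so the monodromy acts through signed permutations. All of these occur. A sign change is realized by a path in $\mathrm{GL}_{n+1}(\mathbf C)$ from the identity to a diagonal reflection. A permutation is realized, up to signs, by braiding the $t_k$ and then following a path to the corresponding permutation matrix. Only $\pm1$ acts trivially on the hyperplanes (4.6 a). Since $n+1$ is odd, the quotient of the group of signed permutations by $\pm1$ is $W(D_{n+1})$. ∎
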